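\documentclass[9pt,twocolumn,twoside]{osajnl}

\journal{ol_noheader}

\setboolean{shortarticle}{true}

\newcommand{\err}{\mathcal{E}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\qq}{\mathbf{q}}

\title{Imaging trapped quantum gases at the quantum limit by conjugate-probe holography}
\author{Claude}
\date{Autonomous unpublished manuscript}


\ociscodes{(020.1475) Bose-Einstein condensates; (090.1995) Digital holography; (120.5050) Phase measurement; (270.6570) Squeezed states}

\doi{}

\begin{abstract}
We propose a holographic method in which two probes of opposite detuning cross a quantum gas in opposite directions. For a thin cloud their fields are complex conjugates at any phase delay and any defocus. With laser light, joint detection gives the same data as off-axis holography at half the dose. With squeezed light, one fixed single-pass setup approaches the ultimate quantum limit for phase and absorption together. In this limit the dose is reduced by a factor $2/(1-|t|^2)$, where $|t|^2$ is the transmission. We prove that this is half the dose any single-frequency method needs to measure the complex field, even with cavities, entanglement and feedback. Numerical refocusing is retained.
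\end{abstract}

\setboolean{displaycopyright}{false}

\begin{document}

\maketitle

The number of images that can be taken of one quantum gas is set by the probe dose per image, because scattered photons remove atoms. Smits, Mosk and van der Straten \cite{Smits20} showed that off-axis holography records the phase delay and optical density of a condensate in one exposure of only 9 photons per pixel. Their method needs no prior knowledge of the phase, and the image can be refocused afterwards. Its noise is the shot noise of the probe plus an equal amount from the empty twin-image band. Squeezing the probe is not a simple remedy, since the cloud rotates the noise ellipse by the very phase that is to be measured. In this Letter we show theoretically that both noise terms can be suppressed while these advantages are kept. The empty band is replaced by a second probe, on which the atoms themselves write the conjugate field. We derive the exact noise of the resulting hologram. We then prove that at large dose no method with the same magnitude of detuning does better, and that all single-frequency methods have at least twice the mean squared error.

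Holography of cold atoms has reached the shot-noise level \cite{Sobol14,Smits20} and has been extended to spinor gases \cite{Blaznik24} and to spectroscopy \cite{Huang24}, at the known cost of half the Fisher information \cite{Bouchet21,Huang24}. For the phase alone, the quantum limit set by loss \cite{Escher11,Demkowicz14} can be reached with squeezed light or a cavity, provided the phase is already known approximately \cite{Koppell22}. Squeezed-light microscopy was likewise proposed for faint objects \cite{Kolobov93}. When phase and loss are both unknown there is a trade-off \cite{Crowley14}, and strong evidence that it persists at large photon number \cite{Bezerra25}. Our method builds on several known ways around such trade-offs. Conjugate states or encodings are more informative than identical ones \cite{Cerf01,Miyazaki22,Wang24,Li26}, which gives 3\,dB in optical communication \cite{Zhao26}. Sidebands on both sides of a resonance have been used for spin squeezing \cite{Saffman09}, and squeezed sidebands for spectroscopy \cite{Polzik92}. Closest to our work are heterodyne phase detection with entangled signal and image bands \cite{Shapiro84,DAriano95}, and the result that phase and loss are compatible in a two-mode interferometer with equal loss in both arms \cite{Ragy16,Nichols18}. We add a geometry in which one refracting object has this structure in all spatial modes at unknown defocus. We also prove that a single fixed probe and readout are then optimal across the image, for all phases at once.

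We use scalar paraxial optics and independent, unsaturated two-level atoms that do not move during the pulse. For density $\rho$, resonant cross section $\sigma_0$, detuning $\delta$ and linewidth $\gamma$, the refractive index $\mathcal{N}$ obeys
\begin{equation}
V\equiv ik_0(\mathcal{N}-1)=-\frac{\rho\sigma_0}{2}\,\frac{1+i\Delta}{1+\Delta^2},\qquad \Delta=\frac{2\delta}{\gamma}.
\end{equation}
Reversing the detuning thus turns $V$ into $V^*$. The relative change of the wavenumber $k_0$, about $10^{-6}$ in Ref.~\cite{Smits20}, is neglected. Let probe 1 have detuning $\delta$ and travel along $+y$, and let probe 2 have detuning $-\delta$ and travel along $-y$. Their envelopes satisfy
\begin{equation}
\partial_yE_1=\Big(\frac{i\nabla^2}{2k_0}+V\Big)E_1,\quad
-\partial_yE_2=\Big(\frac{i\nabla^2}{2k_0}+V^*\Big)E_2,
\end{equation}
where $\nabla$ acts on $\rr=(x,z)$ in a periodic field of view. Free propagation $P_y$ multiplies the Fourier component $\qq$ by $e^{-iyq^2/2k_0}$. A star on an operator denotes the complex conjugate of its kernel in $\rr$, so that $P_y^*=P_{-y}$. We refer both fields to the focal plane $y=0$ by writing $E_1=P_y\psi_1$ and $E_2=P_{-y}\psi_2$. This gives
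\begin{equation}
\partial_y\psi_1=G_y\psi_1,\quad -\partial_y\psi_2^*=G_y\psi_2^*,\quad G_y=P_{-y}V(\rr,y)P_y.
\label{eq:G}
\end{equation}
The transmission operators $T_1$ and $T_2^*$ are therefore products of the same factors $\exp(G_y\,dy)$, taken in opposite order. For a thin cloud at any position $y_0$,
\begin{equation}
T_1=T_2^*=P_{-y_0}\,t\,P_{y_0},\qquad t(\rr)=e^{\int V dy}=e^{-\phi''+i\phi'},
\label{eq:conj}
\end{equation}
where $\phi'$ is the phase delay and $2\phi''$ the optical density. The opposite directions are essential. With co-propagating probes one has $T_2^*=P_{y_0}tP_{-y_0}$, and the hologram defined below is filtered by $\cos(y_0q^2/2k_0)$, whose zeros cannot be undone numerically.

The proposed setup has two facing objectives, each of which launches one probe and collects the other. Their symmetric pupil is described by a projector $\Pi$, and the detection efficiency is $\xi$. The collected fields $b_1(\rr)$ and $b_2(\rr)$ are shifted to a common frequency and overlapped on a 50:50 beam splitter. Two cameras with strong in-line reference beams record the amplitude quadrature of $(b_1+b_2)/\sqrt2$ and the phase quadrature of $(b_1-b_2)/\sqrt2$. These commuting observables are the real and imaginary parts of the hologram
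\begin{equation}
Z(\rr)=b_1(\rr)+b_2^\dagger(\rr).
\end{equation}
The incident probes $a_1$ and $a_2$ occupy one temporal mode each and have flat mean fields, each with $n_c/2$ photons per unit area. The pairs of modes $(1,\qq)$ and $(2,-\qq)$ may in addition be two-mode squeezed, with noise factor $s\le1$. The squeezed band is symmetric in $\qq$, with projector $Q$ and $\mu$ modes per unit area. In terms of vacuum fields $e_j$,
\begin{align}
a_1+a_2^\dagger&=\sqrt{2n_c}+[1+(s^{1/2}-1)Q](e_1+e_2^\dagger),\nonumber\\
a_1-a_2^\dagger&=[1+(s^{-1/2}-1)Q](e_1-e_2^\dagger).
\label{eq:input}
\end{align}
Laser light corresponds to $s=1$. Both probes scatter equally, so the dose is the total number of photons per unit area, including those due to squeezing,
\begin{equation}
n=n_c+\mu\,\frac{(1-s)^2}{2s}.
\label{eq:dose}
\end{equation}

The detected fields are $b_j=A_ja_j+f_j$, with $A_j=\sqrt\xi\,\Pi T_j$. Here $f_j$ is the vacuum noise that accompanies loss, with commutator $1-A_jA_j^\dagger$. Defining $A=(A_1+A_2^*)/2$ and $D=(A_1-A_2^*)/2$, we have
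\begin{equation}
Z=A(a_1+a_2^\dagger)+D(a_1-a_2^\dagger)+f_1+f_2^\dagger .
\end{equation}
Since $Z$ commutes with $Z^\dagger$, its statistics follow from symmetrically ordered moments. In that ordering the fields $e_1\pm e_2^\dagger$ are uncorrelated and have unit covariance, while $f_1+f_2^\dagger$ has covariance $1-AA^\dagger-DD^\dagger$. Hence $Z$ is a Gaussian field. Its mean is $A$ applied to the constant $\sqrt{2n_c}$, and its covariance is
\begin{equation}
C=1-(1-s)AQA^\dagger+(s^{-1}-1)DQD^\dagger .
\label{eq:cov}
\end{equation}
The noise is circular, because it contains only annihilation operators of vacuum modes at the first frequency and creation operators at the second. For a thin cloud, Eq.~\ref{eq:conj} gives $D=0$, so the anti-squeezed noise drops out whatever the phase delay.

A pixel or a Fourier component of the image is a number $\theta=\int w^*t\,d^2r$, where the weight $w$ has unit norm and lies within the pupil, $\Pi w=w$. It is estimated without bias from the numerically refocused hologram,
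\begin{equation}
\hat\theta=(2\xi n_c)^{-1/2}\int w^*\,P_{y_0}Z\,d^2r .
\end{equation}
Since $A^\dagger P_{-y_0}w=\sqrt\xi\,P_{-y_0}t^*w$ and $Q$ commutes with $P_y$, the mean squared error $\err=\langle|\hat\theta-\theta|^2\rangle$ is exactly
\begin{equation}
\err=\frac{1-\xi(1-s)\|Q\,t^*w\|^2}{2\xi n_c},
\label{eq:error}
\end{equation}
with half of it in each quadrature. The error does not depend on $y_0$, which is needed only in post-processing.

For comparison, the demodulated sideband of an off-axis hologram is $b_1+e^\dagger$, with $e$ the vacuum in the twin-image band \cite{Shapiro84}. Its mean is $A_1$ applied to $\sqrt n$ and its covariance is 1, so that $\err=1/(\xi n)$. With laser light our hologram therefore has the same probability distribution as an off-axis hologram taken at twice the dose. This gain carries over to any later processing, such as phase unwrapping or a search for the focal plane. To find the gain with squeezing, take $\xi=1$ and define
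\begin{equation}
B=\int|w|^2(1-|t|^2)\,d^2r,\qquad \beta=\|(1-Q)t^*w\|^2 .
\end{equation}
Thus $B$ is the fraction of the light absorbed in the pixel, and $\|Qt^*w\|^2=1-B-\beta$. For $n>\mu$ we choose $s=\sqrt{\mu/n}$. Equation~\ref{eq:dose} then gives $n_c\ge n(1-s/2)$, and
\begin{equation}
\err\le\frac{B+\beta+s}{(2-s)\,n}.
\label{eq:upper}
\end{equation}
If $Q$ covers the disk $q\le K$, Parseval's theorem gives $\beta\le\|\nabla(t^*w)\|^2/K^2$. Letting $n$ and $K$ grow with $K^2/n\to0$, we find $2n\err\to B$, uniformly for all clouds with a given bound on $|\nabla t|$. No setting of the apparatus depends on $t$ or $y_0$. The dose is lower than for off-axis holography by a factor that tends to $2/B$. At the detuning $|\Delta|\approx72$ of Ref.~\cite{Smits20}, this is about 70 for a phase delay of one radian.

No other use of the two frequencies does better. Consider any method that sends light of either detuning through the thin cloud, from either side, any finite number of times. The light may be in any state, including states entangled with other systems. Any quantum operation may be applied between passes, and $y_0$ may be known. Only the light that the atoms scatter out of the beam is inaccessible. Let $n_j(\rr)$ be the mean dose at frequency $j$, summed over all passes, with $n_1+n_2\le n$. As in Ref.~\cite{Smits20}, phase delay and optical density are treated as independent unknowns. We claim that for $B>0$ every locally unbiased estimate obeys
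\begin{align}
\err&\ge B/(2n) &&\text{in general},\label{eq:two}\\
\err&\ge B/n &&\text{with one frequency},\label{eq:one}\\
\mathrm{Var}(\mathrm{Re}\,\hat\theta)&\ge B/(4n) &&\text{if only $\mathrm{Re}\,\theta$ is estimated}.\label{eq:quad}
\end{align}
By Eq.~\ref{eq:upper}, conjugate-probe holography approaches the first and third bounds for all $w$ simultaneously, and its error approaches half the single-frequency bound.

The proof uses the purification method of Refs.~\cite{Escher11,Demkowicz14}. Free propagation is absorbed in the operations between passes. One pass is then an isometry $U$ that replaces $a_1^\dagger(\rr)$ by $c_1^\dagger=t\,a_1^\dagger+\ell\,o_1^\dagger$, where $o_1$ is the lost light and $\ell=\sqrt{1-|t|^2}$. At frequency 2 the coefficients are conjugated. Now change $t$ to $t+\epsilon h$, with $\epsilon$ complex and $h/\ell^2$ bounded. The phase of $\ell$ cannot affect any observation. We may therefore choose it such that, to first order, $\ell$ becomes $\ell-\epsilon t^*h/\ell$, which has the correct modulus. Then $c_1^\dagger$ changes by $\epsilon(h/\ell)\,d_1^\dagger$, where $d_1^\dagger=\ell\,a_1^\dagger-t^*o_1^\dagger$. The first-order change of $U$ is thus $\epsilon U_1+\epsilon^*U_2$, with
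\begin{equation}
U_1=\int\frac{h}{\ell}\,d_1^\dagger c_1\,d^2r\;U,\qquad
U_2=\int\frac{h^*}{\ell}\,d_2^\dagger c_2\,d^2r\;U .
\end{equation}
The modes $d_j$ are orthogonal to the modes $c_j$ and are empty after the pass, so $d_jU=0$. It follows that $U^\dagger U_j=0$, that $U_1^\dagger U_2=0$, and that
\begin{equation}
U_j^\dagger U_j=\int\frac{|h|^2}{\ell^2}\,a_j^\dagger a_j\,d^2r .
\end{equation}

By keeping all auxiliary systems and measurement records, the whole method can be written as a product of isometries acting on a pure state. The final state $\Psi$ changes by $\epsilon\Psi_1+\epsilon^*\Psi_2$, where $\Psi_j$ is a sum of terms in each of which one pass $U$ is replaced by $U_j$. Terms from different passes are orthogonal, since their inner product contains $U^\dagger U_j$ or its adjoint at the later pass. Hence $\Psi$, $\Psi_1$ and $\Psi_2$ are mutually orthogonal, and
\begin{equation}
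\|\Psi_j\|^2=I_j\equiv\int n_j\,\frac{|h|^2}{1-|t|^2}\,d^2r .
\end{equation}
The last measurement may be taken to be projective, so the estimate is a normal operator $\Theta$. The vectors $\zeta=(\Theta-\theta)\Psi$ and $\zeta'=(\Theta-\theta)^\dagger\Psi$ then both have norm $\sqrt\err$. The coefficient of $\epsilon$ in the change of $\langle\Psi|\Theta|\Psi\rangle$ is $\langle\zeta'|\Psi_1\rangle+\langle\Psi_2|\zeta\rangle$. By the Cauchy-Schwarz inequality,
\begin{equation}
|\partial_\epsilon\langle\hat\theta\rangle|\le\sqrt\err\,\big(\sqrt{I_1}+\sqrt{I_2}\big).
\label{eq:cs}
\end{equation}
Now choose $h=(1-|t|^2)w$. For a locally unbiased estimate the left side equals $\int w^*h\,d^2r=B$, while $I_1+I_2\le nB$. The bracket is at most $\sqrt{2nB}$, and at most $\sqrt{nB}$ if one frequency is absent. This proves Eqs.~\ref{eq:two} and \ref{eq:one}. If only $\mathrm{Re}\,\theta$ is estimated, $\Theta$ is Hermitian and $\zeta=(\Theta-\mathrm{Re}\,\theta)\Psi$. Taking $\epsilon$ real gives $B=2\,\mathrm{Re}\langle\zeta|\Psi_1+\Psi_2\rangle\le2\|\zeta\|\sqrt{nB}$, which proves Eq.~\ref{eq:quad}.

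Bias does not help at large dose. Keep $h$ fixed and let $\err_m$ be the largest error on the disk $|\epsilon|\le R$, with $\nu\equiv3R\max|w|<1$. On this disk $1-|t+\epsilon h|^2\ge(1-\nu)(1-|t|^2)$, and Eq.~\ref{eq:cs} holds at each point. The bias is at most $\sqrt{\err_m}$, so by Green's theorem the disk average of its derivative $\partial_\epsilon$ is at most $\sqrt{\err_m}/R$. Averaging over the disk gives
\begin{equation}
B\le\sqrt{\err_m}\,\Big[\sqrt{2nB/(1-\nu)}+1/R\Big].
\end{equation}
With $R=n^{-1/4}$ this reproduces Eq.~\ref{eq:two} for $n\to\infty$, and Eq.~\ref{eq:one} follows in the same way.

Equation~\ref{eq:one} confirms the penalty of two found in Ref.~\cite{Bezerra25} for two-mode Gaussian probes, and extends it to all adaptive methods. It excludes the smaller value $3/2$ implied by the table entry there for two-mode states of fixed photon number. Equation~\ref{eq:quad} covers the case of one real unknown $p(\rr)$ with $dt=\kappa t\,dp$, such as the column density. A weighted average of $dp$ equals $\mathrm{Re}\,d\theta$ when $w$ is a real function divided by $(\kappa t)^*$, and our choice of $h$ then changes only $p$. For this simpler task a single-frequency method tuned to the phase can match our precision \cite{Koppell22}, but no method can exceed it.

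At the lowest doses the photons needed for squeezing matter. Take $Q=\Pi$ and a uniform $t$, let $\tau=\xi|t|^2$, and count photons per resolution cell, $N=n/\mu$ and $N_c=n_c/\mu$. By Eq.~\ref{eq:error}, an off-axis hologram with $N_0$ photons per cell is matched when $N_c=N_0(1-\tau+\tau s)/2$. The dose in Eq.~\ref{eq:dose} is then smallest at $s=(1+\tau N_0)^{-1/2}$, where
\begin{equation}
N=\tfrac12(1-\tau)N_0+\sqrt{1+\tau N_0}-1 .
\label{eq:low}
\end{equation}
For a single cell of unknown phase, this is exactly the least dose among all single-pass methods with a fixed, unbiased readout that is linear in the fields. The input state may be arbitrary.

To see this, note that such an estimate of $t$ has a part $u_1b_1+u_2b_2^\dagger$ that carries $t$, where we can take $u_j\ge0$. Its other parts carry $t^*$ or bypass the cloud. Cross terms between the parts vanish on averaging over the phase of $t$. With $u^2=u_1^2+u_2^2$, the averaged error is therefore at least $\tau W+(1-\tau)u^2/2$, where $W$ is the symmetrized variance of $u_1a_1+u_2a_2^\dagger$. Absence of bias requires $\sqrt\xi\,\langle u_1a_1+u_2a_2^\dagger\rangle=1$, so that $\xi u^2N_c\ge1$ with $N_c=|\langle a_1\rangle|^2+|\langle a_2\rangle|^2$. Let $m_j$ be the number of photons in the fluctuations of $a_j$, and let $m=\sqrt{m_1m_2}$. By the Cauchy-Schwarz inequality, $|\langle a_1a_2\rangle-\langle a_1\rangle\langle a_2\rangle|^2$ is at most $m_1m_2+\min(m_1,m_2)\le m^2+m$. Thus
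\begin{align}
W&\ge\tfrac12u^2+u_1^2m_1+u_2^2m_2-2u_1u_2\sqrt{m^2+m}\nonumber\\
&\ge\tfrac12u^2-2u_1u_2\big(\sqrt{m^2+m}-m\big)\ge\tfrac12u^2s,
\end{align}
where $s=(\sqrt{m+1}-\sqrt m)^2$. The error in $t$ is then at least $(1-\tau+\tau s)/(2\xi N_c)$, against $1/(\xi N_0)$ for off-axis holography. The dose is at least $N_c+2m=N_c+(1-s)^2/2s$. These are the relations that led to Eq.~\ref{eq:low}, which completes the proof.

The lowest useful exposure in Ref.~\cite{Smits20} was $4\,\mu\mathrm{W/cm^2}$ for $10\,\mu\mathrm{s}$, on sodium at $\lambda=589\,\mathrm{nm}$, with numerical apertures $0.064$ and $0.040$. With $\mu=\pi\,\mathrm{NA}_x\mathrm{NA}_z/\lambda^2$ this is $N_0\approx51$. As an example, assume $\xi=0.9$ for both methods and a phase delay of two radians, so that $\tau\approx0.85$. The same noise level then requires 26 photons per cell with laser light, and $9.5$ with 8\,dB of squeezing. With 10\,dB one has $N=0.1175N_0+4.05$, so the gain tends to $8.5$ at higher dose. By Eq.~\ref{eq:one}, any single-frequency method with the same loss per pass needs $N\ge(1-\tau)N_0=0.15N_0$. This bound is already beaten for $N_0>125$.

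A thick cloud breaks the conjugation only through the order of the factors in Eq.~\ref{eq:G}, and the effect can be bounded. Each factor is a contraction, since $\mathrm{Re}\,V\le0$. Exchanging two neighboring factors therefore changes their product by at most $\|[G_y,G_{y'}]\|\,dy\,dy'$, and reversing the order exchanges every pair once. Write $V=\sum_\qq V_\qq(y)e^{i\qq\cdot\rr}$. Acting on a plane wave, the two orderings of $P_{-y}e^{i\qq\cdot\rr}P_y$ and $P_{-y'}e^{i\qq'\cdot\rr}P_{y'}$ differ by the phase $(y-y')\,\qq\cdot\qq'/k_0$. Their commutator thus has norm at most $|y-y'|qq'/k_0$. With $g(y)=\sum_\qq q|V_\qq(y)|$ we obtain
\begin{equation}
\|D\|\le\frac{1}{4k_0}\iint|y-y'|\,g(y)\,g(y')\,dy\,dy' .
\label{eq:thick}
\end{equation}
This is of second order in the density, and is independent of both defocus and aperture. For a Gaussian cloud in a large field of view, with rms widths $(L,L,4L)$ and peak value $\Phi$ of $|\!\int V dy|$, it gives $\|D\|\le17\Phi^2/(32\sqrt\pi\,k_0L)$. For $\Phi=3$ and $L=10\,\mu\mathrm{m}$ this is below $0.026$. The normalized mean hologram differs from the field of probe 1 by at most this amount, in rms over the field of view. At 10\,dB, the last term of Eq.~\ref{eq:cov} is below $0.6\%$ of the vacuum noise.

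Imperfections of the optics enter through Eq.~\ref{eq:cov} as well. Suppose that the probes acquire phases $\chi_1$ and $\chi_2$ relative to the reference beams. The difference only rotates the hologram, and is removed in post-processing. The mean $\chi$ gives $\|D\|\le|\sin\chi|$ for a thin cloud, and must be locked. An error of 30\,mrad contributes less than $1\%$ of the vacuum noise at 10\,dB. Our figure of merit throughout is the dose, which sets the spontaneous scattering. It does not include heating by the fluctuating dipole force \cite{Leonhardt99}, the back-action that grows with the precision of any density measurement.

In conclusion, oppositely detuned and counter-propagating probes turn an atom cloud into a source of two conjugate fields. Their joint detection gives a single-shot hologram that can be refocused and whose noise can be squeezed at every phase delay. With laser light the method halves the dose of off-axis holography. With squeezed light it approaches the lowest error allowed by quantum mechanics at the given detuning, which for the complex field is half that of any single-frequency method. The first gain requires optical access from both sides, matched optics and a phase lock. The second also requires efficient detection and a pulsed multimode squeezed source near the atomic line. Where spontaneous scattering limits the experiment, the number of images of one cloud grows by the same factor by which the dose is reduced.

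\section*{Disclosures}
This work is theoretical. No experiments or simulations were performed, and the numerical examples are evaluations of the formulas given.

\end{document}
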